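\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sI}{\mathcal I}
\newcommand{\sR}{\mathcal R}
\newcommand{\sT}{\mathcal T}
\newcommand{\sX}{\mathcal X}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{All extensions of paracanonical curves of genus $6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the extensions of every smooth projectively normal paracanonical curve of genus $6$ in $\PP^4$. Schreyer and Truong had done this for general curves. As a consequence we classify the normal ACM varieties of codimension three with a $3$-linear resolution. We also find curves with infinitely many maximal extensions, and smooth surfaces with obstructed first order extensions.
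\end{abstract}

\maketitle

\section{Introduction}

Ahn, Han and Kwak \cite{AHK} ask for a classification of the arithmetically Cohen--Macaulay (ACM) varieties with a $3$-linear resolution. In codimension three these are the varieties with Betti table
\[
\begin{matrix}
 & 0 & 1 & 2 & 3\\ \hline
0: & 1 & . & . & .\\
1: & . & . & . & .\\
2: & . & 10 & 15 & 6
\end{matrix}\tag{1}
\]
If such a variety is normal, its general curve section is a smooth curve $C\subset\PP^4$ of genus $6$, embedded by $K_C+\eta$ with $0\neq\eta\in\Pic^0(C)$. So one has to find the extensions of all these curves.

Schreyer and Truong \cite[Theorem 3.2]{ST} proved that a general $C$ has exactly $26$ families of extensions, and that a general Prym canonical $C$ has $27$. They also treated the general members of several special loci. Their upper bounds come from computed examples and semi-continuity, so they do not apply to an arbitrary curve, and the classification is left open in \cite{ST}. The smooth surfaces with table (1) were classified by Truong \cite{Tr}. A general Prym canonical curve lies on an Enriques surface by Verra \cite{Ve}, and on only one by \cite{CDGK}.

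Our main result, Theorem \ref{main}, needs no generality assumption. \medskip

{\it Let $C\subset\PP^4$ be any smooth curve with Betti table $(1)$. Up to cones, every extension of $C$ is a linear section of a variety from an explicit list. The list has one member for the surface of degree $4$ or $5$ containing the canonical curve, and at most one member of Enriques type. The other members are indexed by the $g^1_4$'s of $C$, by trisecant lines, by models of $C$ as an intersection of two cubics in $\PP^3$, and by plane models of degree $10$ with ten triple points.} \medskip

This settles the classification for normal varieties (Corollary \ref{classification}). \medskip

{\it Up to cones, a normal variety with Betti table $(1)$ and dimension at least three is a linear section of $\Sec(\PP^2\times\PP^4)$, of $\Sec(v_2(\PP^3))$, or of a member of one of three explicit families, of dimensions $6$, $4$ and $3$.} \medskip

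Special curves can behave quite differently from general ones. By Theorem \ref{bielliptic}, a bielliptic curve can have infinitely many maximal extensions. The same theorem gives smooth surfaces with table (1) that have obstructed first order extensions, contrary to an expectation in the introduction of \cite{ST}.

For general curves the varieties in our list already appear in \cite{ST}. The new points are their construction on every curve and the proof that nothing else occurs. We record an extension by its ribbon, following \cite{Vo,CDS,CiD}, and we adapt the adjunction process of \cite{SV,Tr} to singular surfaces.

Section \ref{secExt} sets up the correspondence between extensions and ribbons. Section \ref{secMain} states the main theorem and constructs the varieties. Surfaces are classified in Section \ref{secAdj}, and extensions of higher dimension in Section \ref{secMax}. Section \ref{secSpecial} recovers the number $26$ and treats bielliptic curves.

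We work over $\CC$ and use no computer calculations. Non-normal varieties, whose curve sections are singular, are not treated.

\section{Extensions and ribbons}\label{secExt}

Throughout, $C\subset\PP^4$ is a smooth curve with Betti table (1) and coordinate ring $\sR_C$. We write line bundles additively and put
\[ L=\sO_C(1)=K_C+\eta,\qquad L'=K_C-\eta .\]
An \emph{extension} is a variety $Z\subset\PP^{4+k}$, with coordinates $x_0,\dots,x_4,y_1,\dots,y_k$, such that $y_1,\dots,y_k$ is a regular sequence on $\sR_Z$ with quotient $\sR_C$. Then $Z$ is normal, is smooth along $C$, and has table (1). We identify extensions that differ by a projectivity fixing $\PP^4$ pointwise.

The sequence $0\to\sT_C\to\sT_Z|_C\to\CC^k\otimes L\to0$ defines a linear map
\[ e_Z\colon\CC^k\to H^1(\sT_C\otimes L^{-1}).\]
Its value at $u$ is the class of the ribbon $2C$ on the surface section of $Z$ in the direction $u$. Let $\sX_C$ be the set of non-zero classes of surface extensions, taken up to scalars.

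The table shows that the canonical module of $\sR_C$ is generated by $H^0(K_C)$. So $H^0(K_C)\otimes H^0(L)\to H^0(K_C+L)$ is onto. By the Euler sequences this has two consequences. First, the kernel of the coboundary $H^0(N_{C/\PP^4}(-1))\to H^1(\sT_C\otimes L^{-1})$ consists of the \emph{trivial} fields, those given by substitutions $x_i\mapsto x_i+c_iy$. Second, for the canonical embedding $C\subset\PP^5$, the coboundary
\begin{equation}\label{inj}
H^0(N_{C/\PP^5}\otimes L^{-1})\to H^1(\sT_C\otimes L^{-1})
\end{equation}
is injective. We regard it as an inclusion. An element $\varphi$ of the left side assigns a section $\varphi(Q)\in H^0(L')$ to each quadric $Q$ containing the canonical curve.

The following is a reformulation of \cite[Theorem 2.1]{ST}.

\begin{prop}\label{dictionary}
The set $\sX_C$ is closed. An extension $Z$ is not a cone if and only if $e_Z$ is injective. Sending $Z$ to the image of $e_Z$ is a bijection from the extensions that are not cones to the linear subspaces of $\sX_C$. Inclusions of subspaces correspond to linear sections.
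\end{prop}

\begin{proof}
Let $d_1,d_2,d_3$ be the differentials of the minimal resolution of $\sR_C$. A field $\nu\in H^0(N_{C/\PP^4}(-1))=\Hom(I_C,\sR_C)_{-1}$ is a flat deformation of $d_1$ modulo $y^2$. It determines unique lifts $d_2+yA_\nu$ and $d_3+yB_\nu$, where the constant matrices $A_\nu,B_\nu$ depend linearly on $\nu$.

An extension $Z$ has first order terms $\nu_1,\dots,\nu_k$, whose coboundaries give $e_Z$. Its last two differentials are $d_2+\sum y_iA_{\nu_i}$ and $d_3+\sum y_iB_{\nu_i}$, and they determine $Z$. By \cite[Theorem 2.1]{ST} and its proof, a tuple $(\nu_i)$ comes from an extension exactly when the product of these two matrices is zero. This says that the span of the $\nu_i$ lies in the cone $\{A_\nu B_\nu=0\}$.

Projectivities fixing $\PP^4$ change the $\nu_i$ linearly and add trivial fields to them. The variety $Z$ is a cone exactly when some $\nu_i$ can be made zero in this way. All assertions follow.
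\end{proof}

\begin{lem}\label{nonsplit}
Let $Z\subset\PP^{4+k}$ be an extension which is not a cone, and let $Y\supset C$ be a surface section. The map $\CC^{k-1}\to\Ext^1(\Omega_Y,\sO_Y(-1))$ given by the conormal sequence of $Y$ in $Z$ is injective, even after restriction to $C$.
\end{lem}

\begin{proof}
A non-zero element of the kernel gives a map $L\to\sT_Z|_C$ not tangent to $Y$. Its image in $N_{C/Z}=\CC^k\otimes L$ is a vector $u\ne0$ with $e_Z(u)=0$.
\end{proof}

\begin{lem}\label{exist}
Let $H$ be a line bundle on an integral projective variety $M$ of dimension $k+1$. Suppose that $C\subset M_{\rm reg}$ is the zero scheme of $y_1,\dots,y_k\in H^0(H)$, that $H|_C=L$, and that $H^0(H)\to H^0(L)$ is onto. Then $|H|$ maps $M$ birationally onto an extension of $C$, and identifies the first order neighbourhoods of $C$.
\end{lem}

\begin{proof}
Filter $\sR=\bigoplus H^0(nH)$ by the order of vanishing along $C$. The associated graded ring embeds in $\sR_C[y_1,\dots,y_k]$. It contains the $x_i$ and the $y_j$, so it is the whole ring. Hence $\sR$ is generated in degree one, and the $y_j$ form a regular sequence with quotient $\sR_C$. The map is birational because $H^{k+1}=10$.
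\end{proof}

The next lemma is used in place of the computations in \cite{Tr}.

\begin{lem}\label{symmetry}
The bundle $L'$ embeds $C$ as a curve $C'\subset\PP^4$ with Betti table $(1)$.
\end{lem}

\begin{proof}
Let $\eta$ vary in $\Pic^0(C)\setminus\{0\}$. Then $\Sym^2H^0(L)\to H^0(2L)$ is a map of bundles of rank $15$. Its determinant is a section of $\lambda(2L)-6\lambda(L)$, where $\lambda$ is the determinant of cohomology, and it extends over the origin. Up to trivial bundles, the Deligne pairing satisfies
\[\lambda(M+N)=\lambda(M)+\lambda(N)+\langle M,N\rangle,\qquad 2\lambda(M)=\langle M,M-K_C\rangle .\]
Let $\theta$ be a theta characteristic and $\Theta$ its symmetric theta divisor. Then
\[\lambda(2L)-6\lambda(L)=\langle L,L'\rangle=-\langle\eta,\eta\rangle=-2\lambda(\theta+\eta)=2\Theta .\]
All sections of $2\Theta$ are even. So the multiplication map is bijective for $L'$, because it is for $L$. As $2L'$ is very ample, so is $L'$. The table follows from \cite[Proposition 3.1]{ST}.
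\end{proof}

Two pencils give a quadric as a $2\times2$ determinant. Therefore
\begin{equation}\label{nopencils}
\text{neither $L$ nor $L'$ is a sum of two line bundles with $h^0\ge2$.}
\end{equation}
In particular $C$ is not hyperelliptic or trigonal, and $h^0(L'-A)=1$ for all $A\in W^1_4(C)$.

\section{Extensions of arbitrary paracanonical curves of genus $6$}\label{secMain}

The canonical curve lies in the smooth locus of a distinguished ACM surface $\Sigma\subset\PP^5$, see \cite{Sch,Mu}. If $C$ is a plane quintic, $\Sigma$ is the Veronese surface. Otherwise $\Sigma$ is a normal quintic del Pezzo surface or a cone over an elliptic quintic, and $C$ is a quadric section of it. In all cases $I_\Sigma$ is generated by quadrics, and their syzygies are generated by linear ones.

Singular points of curves are always understood to include infinitely near points.

\begin{thm}\label{main}
Let $C\subset\PP^4$ be any smooth curve with Betti table $(1)$. Then $\sX_C$ contains the following linear spaces.
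\begin{enumerate}[$1)$]
\item The space $\Lambda_\Sigma=|N_{C/\Sigma}-L|$. It is a $\PP^9$ if $C$ is a plane quintic, and a $\PP^4$ otherwise.
\item If $C$ is not a plane quintic, a plane $\Lambda_A$ for each $A\in W^1_4(C)$.
\item A point $Y_D$ for each divisor $D$ cut out by a trisecant line of $C$ such that $|K_C-D|$ maps $C$ birationally onto a septic with only double points.
\item A line $\Lambda_p$ for each $p\in C$ such that $|L'-p|$ maps $C$ birationally onto a complete intersection of two cubics in $\PP^3$.
\item A point for each plane model of degree $10$ with ten triple points such that $C$ has normal bundle $L$ on the blow-up of these points.
\item The closure $\Lambda_0$ of the set of Gorenstein surface extensions $Y$ with $2K_Y\sim0$. It is empty if $2\eta\neq0$. It is a $\PP^4$ if $C$ is a linear section of $\Sec(v_2(\PP^3))\subset\PP^9$, and has at most one point otherwise.
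\end{enumerate}
Every linear subspace of $\sX_C$, and in particular every point, lies in one of these spaces.
\end{thm}

For special curves one member of the list may contain another, as happens in \cite[Section 6]{ST}. We now construct $1)$--$5)$. The rest of the proof occupies Sections \ref{secAdj} and \ref{secMax}. To \emph{blow up a divisor of $C$} means to blow up its points one after another on the strict transform of $C$.

\medskip\noindent $1)$ Put $U=H^0(N_{C/\Sigma}-L)$. The bundle $N_{C/\Sigma}-L$ has degree $15$ or equals $L'$, so it is globally generated, and $\dim U$ is $10$ or $5$. The kernel of $U\otimes\sO_\Sigma\to N_{C/\Sigma}-L$ is locally free. Its dual $\sF$ fits into
\[0\to U^*\otimes\sO_\Sigma\to\sF\to L\to0 .\]
On $M=\PP(\sF)$ the sections in $U^*$ cut out $\PP(L)=C$. Since $H^1(\sO_\Sigma)=0$, Lemma \ref{exist} gives an extension $Z_\Sigma$. The map $N_{C/M}=U\otimes L\to N_{C/\Sigma}$ is evaluation, so $Z_\Sigma$ corresponds to $\Lambda_\Sigma$.

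\medskip\noindent $2)$ The planes spanned by the divisors of $|A|$ sweep out a cubic scroll in $\PP^5$. It is the image of a $\PP^2$-bundle $T\to\PP^1$ of type $(1,1,1)$ or $(0,1,2)$, with hyperplane class $h$ and ruling $r$. As $C$ is not a plane quintic, $K_C-A$ has no base point, so $C$ avoids the vertex. By \cite[Section 6]{Sch}, $C\subset T$ is the zero scheme of sections $q_1$ of $2h-r$ and $q_2$ of $2h$. Thus
\[H^0(N_{C/T}\otimes L^{-1})=H^0(L'-A)\oplus H^0(L').\]
Let $s$ span $H^0(L'-A)$. We define $\Lambda_A$ by the subspace $\CC s\oplus sH^0(A)$.

Choose a basis $\ell_1,\ell_2$ of $H^0(A)$. In $\PP(\sO_T^2\oplus\sO_T(2h-r))$, with fibre coordinates $y_1,y_2,v$, the equation
\[\ell_1y_1+\ell_2y_2+q_2v=0\]
defines a $\PP^1$-bundle over $T$. On it the sections $y_1$, $y_2$ and $y_3=q_1v$ of the tautological bundle cut out $C$, and this bundle restricts to $2K_C-A$. The Koszul complex of $q_1,q_2$ shows that $H^0(T,2h-r)\to H^0(2K_C-A)$ is onto.

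Blow up the divisor of $s$ and subtract the exceptional divisors. Lemma \ref{exist} now gives a fourfold $Z_A\subset\PP^7$. The map of normal bundles $\CC^3\otimes L\to N_{C/T}$ is $u\mapsto(u_3s,-(u_1\ell_1+u_2\ell_2)s)$. So $Z_A$ corresponds to $\Lambda_A$. For general $C$ this is the description in \cite[Section 4]{ST}.

\medskip\noindent $3)$ Since $h^0(L-D)=3$, there is a unique effective divisor $E\sim D-\eta$. The septic has nine double points. On their blow-up, $C$ has normal bundle $K_C+D=L+E$ by adjunction. Blowing up $E$ gives a surface $S$ to which Lemma \ref{exist} applies. The image $Y_D=\PP^2(7;2^9,1^3)$ is rational, hence not a cone.

Twice $K_S+C$ is the sum of the nef classes $(7;2^9)$ and $(1;0)$. So $K_S+C$ is nef and $S$ is the minimal resolution of $Y_D$. The system $|2K_S+C|$ recovers the septic, so $Y_D$ determines $D$.

\medskip\noindent $4)$ The image $C_p\subset\PP^3$ has arithmetic genus $10$. It has only double points, because $C'$ is cut out by cubics and so has no $4$-secant line. Hence there are four double points, and the general cubic containing $C_p$ is smooth. Let $\mathfrak c$ be the conductor divisor on $C$. Then $K_C\sim2(L'-p)-\mathfrak c$, and therefore
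\[L\sim3(L'-p)-2\mathfrak c-p .\]
Let $V$ be the space of cubics whose pull-back to $C$ vanishes on $2\mathfrak c+p$. It has dimension at most $7$ and contains the equations $y_1,y_2$ of $C_p$. Let $\Psi$ be the rational map on $\PP^3$ given by $V$.

Let $G=\{u_2y_1=u_1y_2\}$ be smooth along $C_p$. Let $S$ be its blow-up at the four double points and then at $p$. Lemma \ref{exist} gives an extension $Y_G$. The six sections of $\sO_S(C)$ come from $V$, so $\dim V=7$ and $Y_G=\Psi(G)$.

Differentiating $\Psi$ at the generic point of $C_p$ shows that the first order term of $Y_G$ is $u_1\nu_1+u_2\nu_2$, where $\nu_1,\nu_2$ are fixed rational sections of $N_{C/\PP^4}(-1)$. They are regular, since their general combination is. For smooth $G$ we see as in $3)$ that $S$ is the minimal resolution of $Y_G$, and $|2K_S+C|$ recovers $G$. So the $Y_G$ form a dense subset of a line $\Lambda_p\subset\sX_C$. The corresponding threefold $Z_p\subset\PP^6$ is the image of $\Psi$.

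\medskip\noindent $5)$ Lemma \ref{exist} applies directly and gives a surface $\PP^2(10;3^{10})$.

\section{Adjunction on singular surfaces}\label{secAdj}

Let $Y$ be a surface extension which is not a cone. Let $\pi\colon S\to Y$ be its minimal resolution and $H$ the class of $C$ on $S$. Then $H^2=10$ and $H.K_S=0$. The table gives $H^1(\sO_Y)=H^2(\sO_Y)=0$, and shows that $\omega_Y(1)$ is generated by its six sections.

\begin{lem}\label{types}
The surface $S$ is Enriques, rational, or ruled over an elliptic curve $B$. In the last case some exceptional curve $\Gamma$ of $\pi$ is smooth and \'etale over $B$.
\end{lem}

\begin{proof}
Suppose that a multiple of $K_S$ is effective. It is supported on exceptional curves, on which $K_S$ is nef, so it is zero. Then $Y$ has rational double points and $S$ is Enriques.

Now let $f\colon S\to B$ be a ruling over a curve of genus $q\ge1$. By the Leray sequence $R^1\pi_*\sO_S$ has length $q$. Cycles in fibres of $f$ have $H^1(\sO)=0$, so some exceptional curve $\Gamma$ dominates $B$. Its arithmetic genus is at most $q$. Hence it is smooth of genus $q$ and \'etale over $B$.

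Let $m$ be the degree of $H$ on a fibre. If $m=1$, then $Y$ is a cone with vertex $\pi(\Gamma)$. So $m\ge2$. Write $S$ as a blow-up of a minimal ruled surface, and $H=H_0-\sum m_iE_i$ with $0\le m_i\le m$. The identity $40+m^2K_S^2=(2H+mK_S)^2=-\sum(m-2m_i)^2$ gives
\begin{equation}\label{ruled}
10=2m^2(q-1)+\sum m_i(m-m_i).
\end{equation}

It remains to exclude $q=m=2$. In that case $\Gamma$ is a section. The class $K_S+H$ is effective by Riemann--Roch, hence nef because $\pi$ contracts no $(-1)$-curve. So it has degree zero on every component of a fibre. The class $W=2(K_S+\Gamma)+H-2f^*K_B$ is trivial on $\Gamma$ and on the general fibre. It is therefore a combination of fibre components $R$ disjoint from $\Gamma$. These span a negative definite lattice, and $W.R=-H.R\le0$, so $W$ is effective. Thus $L'-2f^*K_B$ is effective on $C$, contradicting \eqref{nopencils}.
\end{proof}

Put $\Gamma=0$ if $S$ is Enriques or rational, and define
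\[K=K_S+\Gamma,\qquad a=a(Y)=-K^2 .\]
The Hodge index theorem gives $a\ge0$. Let $N$ be nef, big, and trivial on $\Gamma$. Kawamata--Viehweg vanishing and restriction to $\Gamma$ give
\begin{equation}\label{RR}
h^0(K+N)=1+\tfrac12N.(N+K).
\end{equation}
If this number is positive, any curve on which $K+N$ is negative is a $(-1)$-curve disjoint from $\Gamma$ and orthogonal to $N$. The same statements hold after contracting such curves.

In particular $H_1=K+H$ is nef, and $H^0(H_1)=H^0(\omega_Y(1))\cong H^0(K_C)$. The adjoint map $S\dashrightarrow\PP^5$ is regular near $C$ and embeds $C$ canonically. Its image $Y_1$ is a surface, because $S$ does not dominate $C$. So $H_1$ is big, and
\[h^0(2K+H)=6-a .\]
The derivative of the adjoint map is an element $\varphi\in H^0(N_{C/\PP^5}\otimes L^{-1})$. Under \eqref{inj} it is the class of $Y$. A quadric $Q$ containing the canonical curve pulls back to a section of $2H_1$ vanishing on $C$. Hence
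\begin{equation}\label{image}
\varphi(Q)\in H^0(2K+H)|_C\subset H^0(L').
\end{equation}

\begin{prop}\label{surfaces}
If $a\ge5$, then $Y\in\Lambda_\Sigma$. If $a=4,3,2,1$, then $Y$ lies in a space of type $2)$, $3)$, $4)$, $5)$ respectively. Finally, the following are equivalent: $a=0$; $Y$ is Gorenstein with $2K_Y\sim0$; $Y$ is Gorenstein with $K_Y^2=0$.
\end{prop}

\begin{proof}
\emph{The case $a=0$.} Here $K\equiv0$. Since $h^0(2K+H)>h^0(L')$, the class $2K$ is effective, so $2K\sim0$. The exceptional curves other than $\Gamma$ are then $(-2)$-curves disjoint from $\Gamma$. Thus $Y$ has rational double points and at most one simple elliptic point, and $2K_Y\sim0$. Conversely, if $Y$ is Gorenstein with $K_Y^2=0$, the moving part of $|H_1|$ has square $10$. Then $10\le H_1^2=10-a$.

\smallskip\emph{The case $a\ge5$.} By \eqref{image} we have $\varphi(Q)=c(Q)s$ for one section $s\ne0$ and a linear form $c$. A linear syzygy $\sum l_iQ_i=0$ gives $\sum c(Q_i)l_i=0$. So $c$ defines a homomorphism of degree $-2$ from $I_\Sigma$ to the polynomial ring. This must be zero, since $\Sigma$ has codimension at least two. Hence $\varphi$ is tangent to $\Sigma$.

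\smallskip From now on let $1\le a\le4$. Then $H^0(2K)=0$, because $K$ is nef on exceptional curves and $K^2<0$. So $H^0(2K+H)$ injects into $H^0(L')$. By Lemma \ref{symmetry}, the image of $S$ under $|2K+H|$ lies on no quadric.

Put $S_0=S$. Given the nef and big class $H_j$ on $S_{j-1}$, contract $(-1)$-curves disjoint from $\Gamma$ and orthogonal to $H_j$ until none is left. Call the result $S_j$, and put $K_j=K_{S_j}+\Gamma$ and $H_{j+1}=K_j+H_j$. This class is nef whenever it is effective. The image of $C$ in $S_j$ has class $H_{j+1}-(j+1)K_j$, and it has multiplicity $j$ at each centre of $S_{j-1}\to S_j$.

In particular $S$ is the blow-up of $S_1$ in a divisor $E$ of $C$, of degree $\ell$ say. We have $H^0(H_2)=H^0(2K+H)$ and
\[H_2|_C=L'-E,\qquad H_2^2=10-4a+\ell,\qquad H_1.H_2=10-2a,\qquad K_1^2=\ell-a .\]

We use two remarks. First, if $N$ is nef and big, the image of the map given by $|N|$ has degree at most $N^2$. If it is a surface of degree $N^2$, the map is a birational morphism. Second, suppose $H_2^2=0$. A general component $F$ of the moving part of $|H_2|$ is then numerically proportional to $H_2$. So $F^2=F.\Gamma=0$ and $K_1.F<0$. Hence $F$ is a smooth rational curve, $S$ is rational, and $H_2\sim(5-a)F$.

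\smallskip\emph{The case $a=4$.} The Hodge index theorem gives $H_2^2\le4/6$. So $H_2\sim F$, and $A=F|_C=L'-E$ is a $g^1_4$. The class $N=H_1-F=-K_1$ satisfies $N^2=N.F=2$, $N.C=6$ and $h^0(N)\ge3$. Its sections restrict isomorphically to $H^0(K_C-A)$.

We claim that $N$ is nef. If $N.R<0$, then $F.R\ge2$, because $C\sim F+2N$ is nef. The moving part of $|N|$ is then composed with $|F|$, so $N-2F$ is effective. But $(N-2F).C=-2$.

Thus $S_1$ is a weak del Pezzo surface of degree $2$, and $|N|$ has no base point. So $K_C-A$ has none, and $C$ is not a plane quintic. The product $H^0(F)\otimes H^0(N)\to H^0(H_1)$ shows that $Y_1$ lies on the scroll of $A$. Hence $\varphi\in H^0(N_{C/T}\otimes L^{-1})$. By \eqref{image}, $\varphi(q_2)\in sH^0(A)$. So $Y\in\Lambda_A$.

\smallskip\emph{The case $a=3$.} Since $h^0(L'-E)\ge3$ and $C'$ has no $4$-secant line, $\ell\le3$. Also $H_2^2=\ell-2\ge0$. If $\ell=2$, then $H_2\sim2F$ maps $S$ onto a conic, which is excluded. So $\ell=3$, and $|H_2|$ is a birational morphism to $\PP^2$. As $K_1^2=0$, the curve $C\sim H_2-2K_1$ has class $(7;2^9)$. By Riemann--Roch, $E+\eta$ is the class of an effective divisor $D$. Then $h^0(L-D)=h^0(K_C-E)=3$ and $H_2|_C=K_C-D$. So $Y=Y_D$.

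\smallskip\emph{The case $a=2$.} Since $h^0(L'-E)\ge4$, we have $\ell\le1$ and $H_2^2=2+\ell\le3$. The image in $\PP^3$ lies on no quadric, so it is a cubic surface $G$. Hence $E$ is a point $p$, and $|H_2|$ is a birational morphism. The plane sections of $G$ have geometric genus one, so $G$ is normal.

By \eqref{RR} the class $H_3$ is effective. It is nef and orthogonal to $H_2$, so it is zero. Thus $K_2=-H_2$, the map $S_1\to S_2$ has four centres, and the image of $C$ in $S_2$ has class $3H_2$. This irreducible curve avoids all curves contracted by $S_2\to G$. So it is a cubic section of $G$ contained in the smooth locus, with four double points. Hence $Y=Y_G\in\Lambda_p$.

\smallskip\emph{The case $a=1$.} Now $H^0(H_2)=H^0(L')$, and $L'$ is very ample. So $\ell=0$ and the image of $C$ in $S_2$ is smooth, which means $S=S_2$. We find $h^0(H_3)=3$ and $H_3^2=1$. Thus $H_3=3K_S+H$ defines a birational morphism to $\PP^2$, and $C\sim H_3-3K_S$ has class $(10;3^{10})$.
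\end{proof}

\section{Maximal extensions}\label{secMax}

The remaining work concerns linear spaces in $\sX_C$ whose general member has $a\le1$.

Let $Z$ be the threefold of a line in $\sX_C$. Let $M\to Z$ be a relative minimal model of a resolution \cite{KM}. So $M$ is $\mathbb Q$-factorial and terminal, $K_M$ is nef over $Z$, and $M\to Z$ is an isomorphism near $C$. Write $H$ also for the hyperplane class on $M$. A general member $S\in|H|$ through $C$ is smooth and lies in $M_{\rm reg}$. By adjunction it is the minimal resolution of its image $Y$. By Lemma \ref{nonsplit} the sequence
\begin{equation}\label{tangent}
0\to\sT_S\to\sT_M|_S\to\sO_S(H)\to0
\end{equation}
does not split. The next proof is in the spirit of \cite{Me}.

\begin{prop}\label{a1}
No line in $\sX_C$ has general member with $a=1$.
\end{prop}

\begin{proof}
Suppose there is such a line. The divisor $N=3K_M+4H$ restricts on $S$ to $H_3$, the pull-back of a line in $\PP^2$.

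Assume first that $N$ is nef. Then $N-H-K_M=\frac23N+\frac13H$ is nef and big, so $H^1(N-H)=0$. Hence the birational morphism $S\to\PP^2$ extends to a rational map on $M$ which is regular near $S$. Through a general point of $S$ passes a component $F$ of a fibre with $H.F=1$. These curves map birationally to lines, so they are rational. They cover $M$, so $K_M.F\le-2$. Then $N.F<0$, a contradiction.

So $N$ is negative on some $K_M$-negative extremal ray. Let $c$ be its contraction. As $K_M$ is nef over $Z$, the class $H$ is positive on the ray. No curve of $S$ is contracted, because $N|_S$ is nef. Hence all fibres of $c$ have dimension at most one.

If $c$ is birational, the contracted curves satisfy $K_M.F\ge-1$ by \cite[(2.3)]{Mo}, and then $N.F>0$. So $c$ is a conic bundle, and $N.F<0$ forces $H.F=1$ on a general fibre. Thus $S$ maps finitely and birationally, hence isomorphically, to the normal base. This retraction splits \eqref{tangent}, a contradiction.
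\end{proof}

\begin{prop}\label{elliptic}
No line in $\sX_C$ has general member with $a=0$ and $\Gamma\ne0$.
\end{prop}

\begin{proof}
Suppose there is such a line, and let $\Delta$ be the reduced exceptional divisor of $S\to Y$. Since $S$ is general, the pairs $(S,\Delta)$ form a locally trivial family near $\Delta$. So the class of \eqref{tangent} comes from $H^1(\sT(-H))$, where $\sT=\sT_S(-\log\Delta)$. We show that this group is zero.

We have $K_S\equiv-\Gamma$, and $\Gamma$ meets every fibre of $f\colon S\to B$ transversally in two points. So a singular fibre has exactly two $(-1)$-curves, both reduced and meeting $\Gamma$, and its other components are $(-2)$-curves. It is therefore a reduced chain with the $(-1)$-curves at its ends. Each node of a fibre splits it into parts of degrees $m_i$ and $m-m_i$, with $1\le m_i\le m/2$. By \eqref{ruled} the possibilities for $(m;m_1,m_2,\dots)$ are
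\[(2;1^{10}),\quad(3;1^5),\quad(4;1,1,2),\quad(5;1,2),\quad(6;1,1),\quad(7;2),\quad(11;1).\]
The class $\eta=-K|_C$ is pulled back from $B$. For $m=2$ it would be a difference of effective divisors of degree two, and $L$ would not be very ample. So $m\ge3$.

\smallskip\emph{Step 1: the point $x=\pi(\Gamma)$ and the distinct images of the nodes are linearly independent in $\PP^5$.}

A node with $m_i=1$ maps to a point other than $x$ on a line through $x$, namely the image of an end of its chain. This line contains no other image of a node. That settles $m\ge5$.

For $m=4$, let $E_1,E_2$ be the parts of degree one. Then $H-2\Gamma\sim H+2K_S\sim E_1+E_2+f^*\delta$ with $\deg\delta=2$. So some hyperplane contains $x$ and the first two nodes, but not the third.

For $m=3$, the lines meet $\Gamma$ in at most five distinct points $P_i$. We have $\Gamma^2=-5$, and $H^0(H-\Gamma)\cong H^0(\sO_\Gamma(-\Gamma))$ since $H-2\Gamma$ is negative on fibres. So a dependence requires five points with $\sum P_i\sim-\Gamma|_\Gamma$. Contracting the five lines then gives a minimal ruled surface on which $\Gamma$ has trivial normal bundle. Its pull-back along $\Gamma\to B$ is $\Gamma\times\PP^1$. The covering involution has a fixed point on $\PP^1$, which yields a section of the ruled surface with self-intersection $0$. But $H-\Gamma$ descends to a class of fibre degree one and odd square $5$. This is impossible.

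\smallskip\emph{Step 2: the vanishing.}

Let $N$ be the reduced union of the nodes and of $\Delta-\Gamma$. Its connected components $N_j$ correspond to the images of the nodes. In local coordinates one sees that $df\colon\sT\to f^*\sT_B\cong\sO_S$ has image $\sI_N$. Comparing determinants gives
\begin{equation}\label{log}
0\to\sO_S(-K)\to\sT\to\sI_N\to0 .
\end{equation}
Since $H^1(-H)=H^1(-K-H)=0$, the group $H^1(\sT(-H))$ is the kernel of
\[\bigoplus_jH^0(\sO_{N_j}(-H))=H^1(\sI_N(-H))\to H^2(-K-H)=H^0(H-\Gamma)^* .\]
On the $j$-th summand this map is evaluation at $\pi(N_j)$, multiplied by the component of the class of \eqref{log} in $\Ext^2(\sO_{N_j},\sO_S(-K))\cong\CC$.

Suppose that this component is zero. Since $Y$ has at most a rational double point at $\pi(N_j)$, the sequence \eqref{log} then splits near $N_j$. By normality we get a vector field $\xi$ on $Y$ near $\pi(N_j)$ with $df(\xi)=1$. This is impossible: if the point is smooth, $df$ vanishes there, and if it is singular, $\xi$ does. So all components are non-zero, and the map is injective by Step 1.
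\end{proof}

We turn to Enriques surfaces. The use of elliptic pencils below follows \cite{CDGK}, where surfaces without smooth rational curves are treated. The model in $\PP^3\times\PP^3$ is the classical one for Reye congruences, see \cite{CV}.

\begin{prop}\label{enriques}
Let $Y$ be a surface extension whose minimal resolution $S$ is Enriques. If $\Ext^1(\Omega_Y,\sO_Y(-1))\ne0$, then this group has dimension at most $4$, and $Y$ is a linear section of $\Sec(v_2(\PP^3))$.
\end{prop}

\begin{proof}
If $F\ne0$ is effective with $F^2=0$, then $F+K_S$ is effective too, and $\eta$ is the difference of their restrictions to $C$. As $L$ is very ample, $H.F\ge3$. By \cite[Chapter II]{CD} it follows that, in $\Num(S)$,
\[3H=F_1+\dots+F_{10},\qquad F_i^2=0,\qquad F_i.F_j=1\ \ (i\ne j).\]
The $F_i$ span a sublattice of index $3$, so they form a basis modulo $2$. We note three consequences.
\begin{enumerate}[(i)]
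\item If $n^2\ge0$ and $n.H>0$, then $n.H\ge3$. Equality forces some $n.F_i=0$, so $n=F_i$.
\item The classes of square $-2$ orthogonal to $H$ are the $F_i-F_j$, because their reflections permute the $F_i$.
\item If $n^2>0$ and $n.H>0$, then $n.H\ge6$. Otherwise $n^2=2$ and $n.H=5$, so $H-2n=F_i-F_j$, which fails modulo $2$.
\end{enumerate}
Let $\wt S$ be the K3 cover and $\sigma$ its involution. A tilde denotes pull-back. The invariant classes in $\Pic(\wt S)$ are the pull-backs, and the anti-invariant ones form a negative definite lattice. Let $\wt Y$ be the induced \'etale double cover of $Y$.

\smallskip\emph{Step 1: there is a class $h$ on $\wt S$ with $h+\sigma h=\wt H$ and $h^2=4$.}

Over the ten-dimensional Kuranishi space of $S$, contract the curves orthogonal to $H$. This gives a flat family of surfaces $Y_t$ with rational double points. The groups $\Ext^i(\Omega_{Y_t},\sO(-1))$ vanish for $i\ne1,2$, and their Euler characteristic is $\chi(\sT_S(-H))=0$. So the locus where $\Ext^1\ne0$ is defined by one determinant.

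Choose a very general point on a component of this locus through $S$. Line bundles on its K3 cover specialize to $\wt S$, so for this step we may replace $S$ by that surface. By the local Torelli theorem, the anti-invariant part of $\Pic(\wt S)$ now has rank at most one.

A $(-2)$-curve $R$ on $S$ splits as $R'+\sigma R'$. The class $R'-\sigma R'$ has square $-4$, so it generates the anti-invariant part. Hence all $(-2)$-curves have the same class $\delta$ in $\Num(S)/2$. It suffices to find one with $R\equiv H$ modulo $2$, since then $h=R'+\frac12(\wt H-\wt R)$ works. Assume that there is none. We show that $\Ext^1=0$, which is a contradiction.

We first choose three of the $F_i$, with sum $G=F_1+F_2+F_3$. In a negative definite even lattice, classes of square $-2$ that agree modulo $2$ agree up to sign. So at most one $(-2)$-curve is orthogonal to $H$, and at most one to $G$. If a curve $R_0=F_i-F_j$ is orthogonal to $H$, take $F_1,F_2,F_3$ among the other eight. If there is no such curve but $S$ has $(-2)$-curves, take them so that $\delta.F_1$ is odd and $G\not\equiv\delta$. Otherwise take any three.

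In all cases $F_1,F_2,F_3$ are nef: by (i), applied to the reflected class, a curve negative on $F_i$ is orthogonal to $H$. Moreover $G\not\equiv\delta$, and $G$ and $H$ are orthogonal to the same curves.

The three elliptic pencils $|\wt F_i|$ thus define a finite map $\wt Y\to(\PP^1)^3$. Suppose it is a double cover of a divisor of type $(1,1,1)$. The equation of that divisor shows that $\wt F_1+\wt F_2-\wt F_3$ is effective. Then $F_1+F_2-F_3$ is the class of an effective divisor orthogonal to $F_1+F_2$. This divisor is a sum of $(-2)$-curves, which contradicts $G\not\equiv\delta$. So the map is birational onto a divisor of type $(2,2,2)$. Both dualizing sheaves are trivial, so it is an isomorphism onto that divisor. The conormal sequence gives an exact sequence
\[H^0(2\wt G-\wt H)\to\Ext^1(\Omega_{\wt Y},\sO(-\wt H))\to\bigoplus_{i=1}^3H^1(2\wt F_i-\wt H).\]
By Riemann--Roch, $h^1(2\wt F_i-\wt H)=h^0(\wt H-2\wt F_i)$. It remains to show that no effective divisor $W$ on $S$ has class $H-2F_i$ or $2G-H$.

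In both cases $W^2=-2$ and $W\equiv H$ modulo $2$. Subtract $(-2)$-curves with negative intersection from $W$ until a nef divisor $N$ remains. Then $N\ne0$, because $H\not\equiv0,\delta$. Put $P=H$ in the first case and $P=G$ in the second, so that $W.P$ is $4$ or $3$. We have $N.P\ge W.P-1$, with equality only if $N$ is some $F_j$. For $P=H$ this is (i). For $P=G$ it holds because $N.F_j=0$ forces $N$ to be a multiple of $F_j$.

The first curve $R$ subtracted is not $R_0$, since $W.R_0=0$. So $R.P=1$, $N=F_j$, and any other subtracted curve is $R_0$. But $R.P$ is odd, so $R_0$ does not exist. Hence $W=N+R$, and $R^2=-2$ gives $W.N=0$. This contradicts $W.N\equiv H.N=3$ modulo $2$.

\smallskip\emph{Step 2: positivity of $h$.}

We return to the original surface and put $h_1=h$, $h_2=\sigma h$, so that $h_1.h_2=6$. We claim that an effective class $R$ with $R^2=-2$ and $\alpha=h_1.R\le0$ satisfies $\alpha=0$ and $\beta=h_2.R\le1$.

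Write $R+\sigma R=\wt r$, so that $0\le r.H=\alpha+\beta\le\beta-\alpha$. The Cauchy--Schwarz inequality for $h_1-h_2$ and $R-\sigma R$, and the Hodge index theorem, give
\[(\beta-\alpha)^2\le8+2r^2,\qquad 10r^2\le(\beta-\alpha)^2 .\]
Hence $r^2\le0$ and $\beta-\alpha\le2$. By (i), $r^2\le-2$. If $\beta-\alpha=2$, then equality holds in Cauchy--Schwarz, so $h_1-h_2=R-\sigma R$. Then $h_1-R=\wt n$ with $n^2=1-\alpha$ and $n.H=4-\alpha$, where $\alpha\in\{0,-1\}$. The first value makes $n^2$ odd, and the second contradicts (iii). So $\beta-\alpha\le1$, and the claim follows. In particular $h_1$ and $h_2$ are nef.

Next, every class $J$ on $\wt S$ with $J^2\ge0$ and $J.\wt H>0$ has $J.\wt H\ge6$. This follows from (iii) applied to $J+\sigma J$, or from (i) if $J=\sigma J$. So there is no elliptic curve $J$ with $J.h_1\le2$, for otherwise $10=J.\wt H+(h_1-J).\wt H\ge12$. By \cite{SD}, each $|h_i|$ is a birational morphism $p_i$ onto a quartic with rational double points, and $|\wt H|$ embeds $\wt Y$.

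\smallskip\emph{Step 3: the determinantal equations.}

A general curve in $|h_2|$ is non-hyperelliptic of genus $3$. By Step 2 it meets each fundamental cycle of $p_1$ at most once, so $p_1$ embeds it as a sextic in $\PP^3$. A smooth sextic of genus $3$ on a quadric is hyperelliptic. Hence $2h_1-h_2$ is not effective. Neither are $h_2-2h_1$, which has negative degree, and $\pm(h_2-h_1)$, which $\sigma$ exchanges. By Riemann--Roch, $h_2-h_1$ and $h_2-2h_1$ have no cohomology.

Since $h_2$ is nef, $R^1p_{1*}\sO(h_2)=0$ by \cite[Theorem 12.1]{Li}. So $\sF=p_{1*}\sO(h_2)$ is an Ulrich sheaf, with a resolution
\[0\to\sO_{\PP^3}(-1)^4\to\sO_{\PP^3}^4\to\sF\to0 .\]
Therefore $\mu\colon H^0(h_1)\otimes H^0(h_2)\to H^0(\wt H)$ is onto, and its kernel is spanned by four bilinear forms. They cut out $\PP(\sF)\subset\PP^3\times\PP^3$. This is a surface, since the matrix has corank at most two, and corank two at only finitely many points. It has degree $20$ and contains $\wt Y$, so it equals $\wt Y$.

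The involution $\sigma$ exchanges the two factors. So $\mu$ maps $\Sym^2H^0(h_1)$ and $\bigwedge^2H^0(h_1)$ onto the two six-dimensional eigenspaces $H^0(H)$ and $H^0(H+K_S)$, in some order. The image of $\bigwedge^2$ satisfies the Pl\"ucker relation, whereas $Y$ lies on no quadric. Hence $H^0(H)$ is the image of $\Sym^2$, and the four forms are symmetric. Thus $Y=\PP^5\cap\Sec(v_2(\PP^3))$ as sets. They agree as schemes, both being Cohen--Macaulay of degree $10$.

Finally, $H^1(\sT_{\PP^3\times\PP^3}|_{\wt Y}(-\wt H))=0$ by the Euler sequence and the surjectivity of $\mu$. So the conormal sequence gives $\dim\Ext^1(\Omega_{\wt Y},\sO(-\wt H))\le4$. The group for $Y$ is a direct summand of this one.
\end{proof}

\begin{prop}\label{prym}
The set $\Lambda_0$ is as described in Theorem \ref{main}.
\end{prop}

\begin{proof}
Since $K_Y|_C=-\eta$, we may assume $2\eta=0$. Let $\rho\colon\wt C\to C$ be the \'etale double cover and $\sigma$ its involution. The curve $\wt C$ has genus $11$, and $K_{\wt C}=\rho^*L$.

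We first show that $\wt C$ has Clifford index at least $3$. If not, it has a pencil $A$ of minimal degree $d\le4$. Suppose $\sigma^*A\not\cong A$. The map to $\PP^1\times\PP^1$ given by $A$ and $\sigma^*A$ is not birational, because $11>9$. So $d=4$ and $\wt C$ is bielliptic. The bielliptic map is unique, so $\sigma$ acts on the elliptic curve, where it fixes some class of degree two. In either case $\wt C$ has an invariant line bundle of degree at most $4$ with two sections. It is $\rho^*A_0$ with $\deg A_0\le2$ and $h^0(A_0)+h^0(A_0+\eta)\ge2$. Then $C$ is hyperelliptic or $L$ is not very ample, a contradiction.

We use the following theorem of Wahl and Arbarello--Bruno--Sernesi \cite{Wa,ABS}, with the uniqueness proved in \cite[(2.2.2)]{CDS}. On a canonical curve of genus at least $11$ and Clifford index at least $3$, every non-trivial field $\nu\in H^0(N(-1))$ is the first order term of a unique surface extension.

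Let $\Lambda$ be the projective space of classes $e\in H^1(\sT_C\otimes L^{-1})$ such that $\rho^*e$ is the coboundary of a field $\nu$ on the canonical curve $\wt C$. By averaging we may take $\nu$ invariant. By uniqueness, its surface is then invariant. The invariant part of the coordinate ring is an extension of $\sR_C$ with class $e$. Hence $\Lambda\subset\sX_C$.

If $a(Y)=0$, the canonical double cover of $Y$ has $H^1(\sO)=0$ and so extends $\wt C$. Hence $Y\in\Lambda$. Being Gorenstein with $K_Y^2=0$ is an open condition. By Proposition \ref{surfaces}, $\Lambda_0$ is therefore empty or equal to $\Lambda$.

Suppose $\dim\Lambda_0>0$. By Proposition \ref{elliptic}, the general member of $\Lambda_0$ is an Enriques surface with rational double points. By Lemma \ref{nonsplit} and Proposition \ref{enriques}, it is a section of $\Sec(v_2(\PP^3))$, and $\dim\Lambda_0\le4$.

Conversely, let $C$ be a section of $\Sec(v_2(\PP^3))$. This variety gives a $\PP^4\subset\sX_C$. Its general member avoids $v_2(\PP^3)$, so it is Gorenstein with $2K_Y\sim0$. Hence this $\PP^4$ lies in $\Lambda_0$, and equals it by the bound.
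\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The spaces exist by Section \ref{secMain} and Proposition \ref{prym}. Let $\Lambda\subset\sX_C$ be a linear space. Over a dense open subset of $\Lambda$ the minimal resolutions form a smooth family and $a$ is constant. We apply Proposition \ref{surfaces}.

If $a\ge5$, then $\Lambda\subset\Lambda_\Sigma$. If $a=0$, then $\Lambda\subset\Lambda_0$. If $a=1$, then $\Lambda$ is a point of type $5)$ by Proposition \ref{a1}.

If $a=4$, $3$ or $2$, the divisor $E$ from the proof of Proposition \ref{surfaces} defines a rational map $\Lambda\dashrightarrow\Pic(C)$. A rational map from a projective space to an abelian variety is constant. So $A=L'-E$, or $D\sim E+\eta$, or $p=E$ is constant. Accordingly $\Lambda\subset\Lambda_A$, or $\Lambda=\{Y_D\}$, or $\Lambda\subset\Lambda_p$.
\end{proof}

\begin{cor}\label{classification}
Let $Z$ be a normal variety of positive dimension with Betti table $(1)$. Then $Z$ is a linear section, or a cone over a linear section, of one of the following varieties.
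\begin{center}
\begin{tabular}{|c|l|}
\hline
dimension & variety\\ \hline
$11$ & $\Sec(\PP^2\times\PP^4)\subset\PP^{14}$\\
$6$ & $\Sec(v_2(\PP^3))\subset\PP^9$\\
$6$ & $Z_\Sigma\subset\PP^9$, the image of a $\PP^4$-bundle over a quintic surface\\
$4$ & $Z_A\subset\PP^7$, a projected $\PP^1$-bundle over a cubic scroll\\
$3$ & $Z_p\subset\PP^6$, the image of $\PP^3$ under seven cubics\\
$2$ & $\PP^2(7;2^9,1^3)$ or $\PP^2(10;3^{10})$\\
$2$ & a Gorenstein surface with $2K\sim0$\\ \hline
\end{tabular}
\end{center}
The surfaces in the last row are birational to Enriques or elliptic ruled surfaces. In particular, if $Z$ is not a cone and $\dim Z\ge7$, then $Z$ is defined by the maximal minors of a $3\times5$ matrix of linear forms.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} and Proposition \ref{dictionary} to a general curve section $C$ of $Z$. If $C$ is a plane quintic, it is a section of $\Sec(\PP^2\times\PP^4)$ by the first part of the proof of \cite[Theorem 3.3]{ST}. This extension gives a $\PP^9\subset\sX_C$, which must be $\Lambda_\Sigma$.
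\end{proof}

\section{General and special curves}\label{secSpecial}

The count of Schreyer and Truong for general paracanonical curves now takes the following explicit form.

\begin{cor}
Suppose that $2\eta\ne0$, and that $C$ is not a plane quintic and has no model as in $4)$ or $5)$ of Theorem \ref{main}. Then its maximal extensions that are not cones are exactly $Z_\Sigma$, the $Z_A$ and the $Y_D$, and these are pairwise distinct. For general $(C,\eta)$ the hypotheses hold, and the number is $1+5+20$.
\end{cor}

\begin{proof}
The map $Q\mapsto\varphi(Q)$ has rank one for $\varphi\in\Lambda_\Sigma$. For general $\varphi\in\Lambda_A$ its image is $sH^0(A)$, which has dimension two and determines $A$. So none of these spaces contains another.

The surface $Y_D$ has rational singularities, so $|H_1|$ has no base point by \cite[Theorem 12.1]{Li}. The adjoint map embeds every smooth hyperplane section, so its image $Y_1$ has degree $H_1^2=7$. Every quadric with $\varphi(Q)=0$ contains $Y_1$. If $Y_D$ lay in $\Lambda_\Sigma$ or $\Lambda_A$, then $Y_1$ would lie in $\Sigma$ or in a quadric section of a cubic scroll, which is impossible. This proves the first assertion.

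A curve with a model as in $4)$ or $5)$ is a hyperplane section of a plane blown up in $11$ or $10$ points. Such pairs $(C,\eta)$ depend on at most $19$ parameters, out of $21$. A general curve has five $g^1_4$'s. The trisecants form a fibre of the difference map $C^{(3)}\times C^{(3)}\to\Pic^0(C)$, which has degree $20$ \cite[Chapter V, Exercises D]{ACGH}. For general $\eta$ the divisors $D$ are general, so their septics have only double points.
\end{proof}

\begin{thm}\label{bielliptic}
There are bielliptic curves with Betti table $(1)$ that have infinitely many maximal extensions. There are smooth surfaces $Y\subset\PP^5$ with Betti table $(1)$ and $K_Y^2=-4$ whose obstruction ideal $eq$, in the sense of \cite[Theorem 2.1]{ST}, is not zero.
\end{thm}

\begin{proof}
Let $P\subset\PP^4$ be an elliptic quintic scroll, with ruling $f\colon P\to B$ and hyperplane class $\xi$. Take $0\neq\tau\in\Pic^0(B)$ and a smooth curve $C\in|2\xi-f^*\tau|$. Then $C$ is bielliptic and linearly normal, of degree $10$ and genus $6$. It lies on no quadric, because $P$ lies on none and $h^0(f^*\tau)=0$. So it has table (1), and the same holds for the embedding of $C$ by a general line bundle $L$ of degree $10$.

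For such an $L$ we have $2\eta\ne0$. The pencils $A\in f^*\Pic^2(B)$ give a one-parameter family of distinct planes $\Lambda_A$, none of which lies in $\Lambda_\Sigma$. By Theorem \ref{main} they are all maximal. Their union is an irreducible threefold in $\sX_C$.

Fix one $A$, and choose $q_2$ generally, so that $Y_1=\{q_2=0\}\subset T$ is smooth. The curve $C\sim2h-r$ is ample on $Y_1$. This is clear for type $(1,1,1)$. For type $(0,1,2)$, consider the curve contracted to the vertex. The section $q_1$ vanishes on it, and $q_2$ is constant on it. As $C$ avoids this curve, so does $Y_1$. Hence $h$ is ample and $h-r$ is globally generated on $Y_1$.

Let $E$ be a very general divisor of degree $6$ on $C$, and take $L=2K_C-A-E$. Since $\Pic(Y_1)$ is countable, no curve on $Y_1$ meets $C$ only in points of $E$. So $C$ is ample on the blow-up of $Y_1$ in $E$. By Lemma \ref{exist}, this blow-up maps finitely and birationally onto a normal surface $Y$. Thus $Y$ is smooth, $K_Y^2=2-6$, and $Y\in\Lambda_A\setminus\Lambda_\Sigma$.

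Let $\nu$ be the first order term of $Y$. A tangent vector $\mu$ at $\nu$ to the cone of Proposition \ref{dictionary} satisfies $A_\mu B_\nu+A_\nu B_\mu=0$, so it is a first order extension of $Y$. If $eq=0$, then $A_\mu B_\mu=0$ for all such $\mu$. In that case $\sX_C$ contains a linear space of dimension at least three through $Y$. By Theorem \ref{main} it lies in $\Lambda_\Sigma$, a contradiction.
\end{proof}

The classification of non-normal varieties with Betti table (1) is still open.

\end{document}
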